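# A short proof of the Giménez–Noy–Rué theorem on graphs with given 3-connected components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giménez, Noy and Rué determined the asymptotic numbers of 2-connected, connected and arbitrary labelled graphs whose 3-connected components lie in a given family. We derive every case of their theorem, with explicit constants, from two elementary lemmas, each used twice. The first locates the dominant singularity by means of a differential equation with nonnegative coefficients. The second computes the singular exponent of a stationary value. The exponents $3/2$ and $5/3$ appear as the Hölder conjugates of $3$ and $5/2$.

## 1. Introduction

Let $\mathcal T$ be an isomorphism-closed family of labelled 3-connected graphs. Let $T(x,z)$ be its exponential generating function, with $x$ marking vertices and $z$ edges. Let $\mathcal G$ be the class of simple graphs whose 3-connected components lie in $\mathcal T$. Write $b_n,c_n,g_n$ for the numbers of 2-connected, connected and all graphs in $\mathcal G$ on $n$ vertices.

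Giménez, Noy and Rué [12, Theorem 3.1] proved that
$$
b_n\sim b\,n^{-\beta-1}R^{-n}n!,\qquad c_n\sim c\,n^{-\chi-1}\rho^{-n}n!,\qquad g_n\sim g\,n^{-\chi-1}\rho^{-n}n!, \tag{1}
$$
with explicit positive constants and $\rho<R$, in the following cases.

* If $T_z$ is analytic or has singular exponent $\alpha<1$, then $(\beta,\chi)=(\frac32,\frac32)$.
* If $\alpha=\frac32$, then $(\beta,\chi)$ is $(\frac52,\frac52)$, $(\frac52,\frac32)$ or $(\frac32,\frac32)$, or, under a critical condition, $(\frac53,\frac32)$ or $(\frac52,\frac53)$.

Their Theorem 3.2 gives the corresponding singular exponents for every edge weight $y>0$. We prove both statements.

### Previous work

The theorem unifies results on planar graphs [1, 11] and series-parallel graphs [2]. To my knowledge, the proof in [12] is the only one covering all cases. It treats three regimes for 2-connected graphs and three more for connected graphs. In each regime an implicit function is expanded by undetermined coefficients and then substituted or integrated. Cancellations in these expansions give the exponents.

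Parts of the argument have other treatments.

* Chapuy, Fusy, Kang and Shoilekova [3] and Gagarin, Labelle, Leroux and Walsh [10] replace the integrations by dissymmetry theorems.
* Drmota [5] and Fountoulakis and Panagiotou [9] give general theorems that transfer singular expansions through implicit equations. The latter paper points out that negative coefficients in the network equation obstruct the standard tools. Subcritical classes are treated by positive systems of equations in [6].
* Stufler [17] passes from 2-connected to connected planar graphs probabilistically, using a local large deviation theorem for heavy-tailed random walks.
* Kang, Salvy and Wdowinski [15] treat all three regimes of that passage, assuming a planar-type singularity for 2-connected graphs. Drmota and Salvy [7] study the transfer of $3/2$-singularities in critical composition schemes.

### What is new

The proof below rests on two observations.

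1. The series of networks and the series of rooted connected graphs both satisfy an equation $U'=K(x,U)+J(x,U)U'$, where $J$ and $K$ have **nonnegative coefficients**. This gives the existence, location and uniqueness of the dominant singularity at once (Lemma 2).
2. The series of 2-connected graphs and the series of connected graphs are both **stationary values**: $f(x)=L(x,U(x))$ with $L_z(x,U(x))=0$. One leading-order calculation (Lemma 3) then replaces all six expansions, with no cancellations to check.

The functions $L$ themselves are known [3, 11, 12]. Stationarity of this kind is classical in the theory of Mayer expansions [4, 16], and the use of coordinates that follow the singular curve is taken from [5, 12]. The contribution here is the positive differential equation for networks and the reduction of the whole theorem to the two lemmas.

The proof also gives somewhat more than [12]:

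* It allows every non-integer rational exponent $\alpha>1$, including in the critical cases.
* It does not require $T(x,\cdot)$ to have a unique dominant singularity. That requirement fails for cubic graphs, for example.
* It proves the analytic continuation needed for coefficient asymptotics, which [12] justifies only by a comparison with series-parallel networks.

Apart from calculus and basic complex analysis, we use only the three classical inputs stated next.

## 2. Inputs and statement

Primes denote derivatives in the first variable, and subscripts denote partial derivatives. A power series is *positive* if its coefficients are nonnegative. Its values at nonnegative points are taken in $[0,\infty]$.

### Three classical inputs

**Decomposition equations.** Let $B,C,G$ be the exponential generating functions of the 2-connected, connected and all graphs in $\mathcal G$, with weight $y$ per edge. We usually omit $y$ from the notation. A single edge counts as 2-connected.

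A *network* is a graph with at least one edge and two ordered unlabelled poles, which becomes a 2-connected member of $\mathcal G$ when the poles are made adjacent. Let $D$ count networks, and let $S$ count those in which a cut vertex separates the poles. Put $H=2T_z/x^2$ and $F=xC'$. Then, as formal series,
$$
1+D=(1+y)e^{S+H(x,D)},\qquad (1+xD)S=xD^2,\qquad B_y=\frac{x^2}{2}\,\frac{1+D}{1+y}, \tag{2}
$$
$$
F=xe^{B'(F)},\qquad G=e^C. \tag{3}
$$
See Walsh [18] or [1] for (2), and [13, Chapter 1] for (3).

**Cauchy's existence theorem** [14, Chapter 2]. Let $V$ be holomorphic near a point of $\mathbb C^2$. There is $\delta>0$ such that, for every $(x_1,z_1)$ close enough to that point, the unique power series solution of $U'=V(x,U)$, $U(x_1)=z_1$ converges for $|x-x_1|<\delta$.

**The transfer theorem** [8, Corollary VI.1]. Say that $f$ has *type* $(R,\beta,k)$, where $k\ne0$, if:

* $f$ is holomorphic in $|x|<R$ and continues analytically to every point of $|x|=R$ except $R$;
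* for small $\varepsilon>0$, $f(R-\varepsilon)$ is a convergent power series in some root $\varepsilon^{1/\ell}$, and its first term with non-integer exponent is $k\varepsilon^\beta$.

This series continues $f$ to a slit disc around $R$, so by compactness $f$ is analytic in a $\Delta$-domain. The transfer theorem then states that
$$
[x^n]f\sim \frac{kR^\beta}{\Gamma(-\beta)}\,n^{-\beta-1}R^{-n}. \tag{4}
$$

### The theorem

The *radius* of a positive series $P(x,z)$ is the function $r(x)$, for $x>0$, giving the radius of convergence of $P(x,\cdot)$. It is nonincreasing.

Let $\gamma$ be a non-integer rational. We say that $P$ has *exponent $\gamma$ at $x_0$*, with *coefficient* $q$, if $r$ is analytic at $x_0$ and, for $x$ near $x_0$ and small $w>0$,
$$
P(x,r(x)-w)=A(x,w)+w^\gamma Q(x,w^{1/\kappa}). \tag{5}
$$
Here $\kappa\ge1$ and $\kappa\gamma$ are integers, $A$ and $Q$ are analytic at $(x_0,0)$, and $q=Q(x_0,0)\ne0$. This is the singular expansion $\sum_j T_j(x)(1-z/r(x))^{j/\kappa}$ assumed in [12], read as usual as a locally convergent series.

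Define the positive series
$$
N=(1+z)(1+xz)^2,\qquad J=NH_z+xz^2(2+xz),\qquad K=NH_x+(1+z)z^2. \tag{6}
$$

**Theorem 1.** *Let $r$ be the radius of $T$. Fix $y>0$ such that $y<r(x)$ for some $x>0$. Let $R$ be the radius of convergence of $D$, and put*
$$
u=D(R),\qquad \theta=J(R,u),\qquad \sigma=RB''(R).
$$
*Then $0<R<\infty$, $u<\infty$, $u\le r(R)$ and $\theta\le1$.*

*If $u=r(R)$, assume further that $T$ has an exponent $\gamma>2$ at $R$, and put $\gamma^*=\max\{\frac32,\frac{\gamma}{\gamma-1}\}$.*

*Then $B,C,G$ have types $(R,\beta,k_B)$, $(\rho,\chi,k_C)$, $(\rho,\chi,k_G)$, with $0<\rho<R$ and with exponents as in the table. In particular, the edge-weighted counts satisfy (1) with positive constants.*

| Condition | $\beta$ | $\chi$ | Case in [12] |
|---|---|---|---|
| $u<r(R)$ | $3/2$ | $3/2$ | (1), (2.3) |
| $u=r(R),\ \theta=1$ | $\gamma^*$ | $3/2$ | (3.1) |
| $u=r(R),\ \theta<1,\ \sigma>1$ | $\gamma$ | $3/2$ | (2.2) |
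| $u=r(R),\ \theta<1,\ \sigma=1$ | $\gamma$ | $\gamma^*$ | (3.2) |
| $u=r(R),\ \theta<1,\ \sigma<1$ | $\gamma$ | $\gamma$ | (2.1) |

The constants are given in Section 5.

**Theorem 1 contains Theorems 3.1 and 3.2 of [12].**

* If $T_z$ is analytic at $(R,u)$, then $u<r(R)$ by Pringsheim's theorem.
* If $T_z$ has singular exponent $\alpha<1$, then $T_{zz}(R,r(R))=\infty$, so $\theta\le1$ again forces $u<r(R)$.
* If $\alpha=3/2$, then $\gamma=5/2$ and $\gamma^*=5/3$. The critical conditions of [12] are those in the second and fourth rows.

The growth hypothesis $y<r(x)$ is used tacitly in [12], when the implicit function theorem is applied at $x=0$. It is also necessary. If $B$ has positive radius of convergence, then so do $B_y$ and $D$. For small $x>0$, (2) then gives $H(x,D(x))<\infty$, whence $r(x)\ge D(x)>y$.

## 3. Two lemmas

**Lemma 2 (locating the singularity).** *Let $J(x,z)$ and $K(x,z)$ be any positive series with the same continuous radius $r:(0,\infty)\to(0,\infty]$, where $J$ depends on $z$. Let $U(x)$ be a positive series such that*
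$$
U'=K(x,U)+J(x,U)\,U'. \tag{7}
$$
*Suppose that $U(0)<r(x)$ for some $x>0$, that $J(0,U(0))=0$, and that the coefficients of $x$ and $x^2$ in $U$ are nonzero. Let $x_0$ be the radius of convergence of $U$, and put $z_0=U(x_0)$. Then:*

*(a) $x_0$ and $z_0$ are positive and finite.*

*(b) $z_0\le r(x_0)$ and $J(x_0,z_0)\le1$, and at least one of these is an equality.*

*(c) At every $x\ne x_0$ with $|x|\le x_0$, the function $U$ is analytic and $|U(x)|<z_0$.*

*Proof.* Put $V=K/(1-J)$, so that $U'=V(x,U)$. Cauchy's theorem at $(0,U(0))$ gives $x_0>0$.

All terms in (7) are nonnegative, so we may evaluate it at any $x\in(0,x_0)$. The left side is finite and $K(x,U(x))\ge U'(0)>0$. Hence $J(x,U(x))<1$. Since $J$ contains a monomial divisible by $z$, and $U(x)\ge U'(0)x$, this bounds both $x$ and $U(x)$ and proves (a). Monotone convergence gives $J(x_0,z_0)\le1$, and therefore $z_0\le r(x_0)$.

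Now let $|x|\le x_0$ with $x\ne x_0$. The triangle inequality, applied to the terms of degrees 1 and 2, gives $|U(x)|<z_0$. Therefore
$$
|U(x)|<r(x_0)\qquad\text{and}\qquad |J(x,U(x))|<1, \tag{8}
$$
so $V$ is holomorphic near $(x,U(x))$. The function $U$ is continuous on the closed disc. Cauchy's theorem, started at $(x_1,U(x_1))$ with $x_1$ in the open disc and close to $x$, therefore continues $U$ to $x$. This proves (c).

If both inequalities in (b) were strict, (8) would also hold at $x=x_0$. Then $U$ would have no singularity on its circle of convergence, which is impossible. ∎

**Lemma 3 (exponent of a stationary value).** *In the situation of Lemma 2, let $L=P+E$, where $P$ is a positive series with radius $r$, and $E$ is real-analytic on $(0,\infty)^2$ with $E_{zzz}>0$. Let $M$ be positive and continuous on $(0,\infty)^2$. Suppose that*
$$
L_z=0\quad\text{and}\quad ML_{zz}=J-1\qquad\text{at }(x,U(x)),\quad 0<x<x_0. \tag{9}
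$$
*If $z_0=r(x_0)$, suppose also that $P$ has exponent $\gamma>2$ at $x_0$, with coefficient $q$.*

*Put $f(x)=L(x,U(x))$. Then $f(x_0-\varepsilon)$ is a convergent power series in a root of $\varepsilon$. Its first term with non-integer exponent is $k\varepsilon^\beta$, where $k\neq0$ and*
$$
\beta=\begin{cases}3/2&\text{if } z_0<r(x_0),\\ \gamma^*&\text{if } z_0=r(x_0)\text{ and }J(x_0,z_0)=1,\\ \gamma&\text{if } z_0=r(x_0)\text{ and }J(x_0,z_0)<1.\end{cases}
$$

*Proof.* **Coordinates.** Put $s(x)=r(x)$ if $z_0=r(x_0)$, and $s(x)\equiv z_0$ otherwise. In the coordinates $\varepsilon=x_0-x$ and $w=s(x)-z$, the function $L$ becomes
$$
\Lambda(\varepsilon,w)=A(\varepsilon,w)+w^\gamma Q(\varepsilon,w^{1/\kappa}),
$$
with $A,Q$ analytic at the origin and $Q(0,0)=q$. If $z_0<r(x_0)$, the second term is absent and we take $\kappa=1$. Since $\gamma>2$, the function $\Lambda$ is $C^2$ up to $w=0$.

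The curve $z=U(x)$ becomes $w=\omega(\varepsilon)$. Here $\omega>0$ for $\varepsilon>0$, because $U$ is increasing and $s$ is nonincreasing. Also $\omega\to0$ as $\varepsilon\to0$, and
$$
\Lambda_w(\varepsilon,\omega)=0,\qquad f(x_0-\varepsilon)=\Lambda(\varepsilon,\omega).
$$

Differentiating $L_z=0$ along the curve and using (9) and (7) gives $L_{xz}=(1-J)U'/M=K/M$. By the chain rule, $\Lambda_{ww}=L_{zz}$ and $\Lambda_{\varepsilon w}=L_{xz}+s'L_{zz}$. Letting $\varepsilon\to0$, we obtain $\Lambda_w(0,0)=0$ and
$$
a:=-\Lambda_{ww}(0,0)=\frac{1-J}{M}\ge0,\qquad m:=\Lambda_{\varepsilon w}(0,0)=\frac KM+|s'(x_0)|\,a>0, \tag{10}
$$
where $J,K,M$ are evaluated at $(x_0,z_0)$.

**Convergence.** The function $\Lambda_w$ is analytic in $\varepsilon$ and $t=w^{1/\kappa}$. Since $m\ne0$, its zero set near the origin is an analytic graph $\varepsilon=\xi(t)$. This graph contains our curve, so $\xi(t)=\lambda t^\ell(1+O(t))$ with $\lambda>0$ and $\ell\ge1$. Taking $\ell$-th roots and inverting shows that $t$ is analytic in $\varepsilon^{1/\ell}$. Hence so is $f=\Lambda(\varepsilon,t^\kappa)$.

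It remains to write $f$ as an analytic function of $\varepsilon$ plus $(k+o(1))\varepsilon^\beta$.

**Case $a>0$.** Here $z_0=r(x_0)$, by Lemma 2(b). From
$$
0=\Lambda_w(\varepsilon,\omega)=m\varepsilon-a\omega+o(\varepsilon+\omega)
$$
we get $\omega\sim m\varepsilon/a$. Since $A_{ww}(0,0)=-a\ne0$, the equation $A_w(\varepsilon,\omega_0)=0$ has an analytic solution $\omega_0(\varepsilon)$ with $\omega_0(0)=0$.

We have $A_w(\varepsilon,\omega)=O(\varepsilon^{\gamma-1})$, so the mean value theorem gives $\omega-\omega_0=O(\varepsilon^{\gamma-1})$. As $\omega_0$ is a stationary point of $A(\varepsilon,\cdot)$,
$$
A(\varepsilon,\omega)-A(\varepsilon,\omega_0)=O(\varepsilon^{2\gamma-2})=o(\varepsilon^\gamma).
$$
Thus $f=A(\varepsilon,\omega_0(\varepsilon))+(k+o(1))\varepsilon^\beta$, with
$$
\beta=\gamma,\qquad k=q\,(m/a)^\gamma. \tag{11}
$$

**Case $a=0$.** Now $\Lambda_w(0,w)\sim-d\,w^{p-1}$, where
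$$
(p,d)=\begin{cases}(\gamma,\,-\gamma q)&\text{if } z_0=r(x_0)\text{ and }\gamma<3,\\[2pt] \bigl(3,\ \tfrac12L_{zzz}(x_0,z_0)\bigr)&\text{otherwise.}\end{cases}
$$
In both cases $d\ne0$, since $q\ne0$ and $L_{zzz}\ge E_{zzz}>0$. By continuity of $\Lambda_{\varepsilon w}$,
$$
\Lambda_w(\varepsilon,w)=(m+o(1))\,\varepsilon-(d+o(1))\,w^{p-1}\qquad\text{as }(\varepsilon,w)\to(0,0).
$$
Setting $w=\omega$ gives $d\,\omega^{p-1}\sim m\varepsilon$; in particular $d>0$. Integrating over $0\le w\le\omega$ then gives
$$
f=A(\varepsilon,0)+\bigl(1-\tfrac1p+o(1)\bigr)m\varepsilon\omega .
$$
Thus $f=A(\varepsilon,0)+(k+o(1))\varepsilon^\beta$, with
$$
\beta=\frac p{p-1},\qquad k=\frac{m^\beta d^{1-\beta}}{\beta}. \tag{12}
$$
This exponent lies in $[\frac32,2)$, so it is not an integer, and it has the stated value. ∎

## 4. Proof of Theorem 1

### Step 1: from 3-connected to 2-connected graphs

A 3-connected graph has more edges than vertices, so $T(\lambda x,z/\lambda)\le T(x,z)$ for $\lambda\ge1$. Hence $r(x)/\lambda\le r(\lambda x)\le r(x)$. So $r$ is positive and continuous, possibly identically $\infty$. The series $J,K$ in (6) also have radius $r$, because each differentiation multiplies the weight of a graph with $j$ edges by a factor between $1$ and $j$.

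By (2) we have $\Phi(x,D)=0$, where
$$
\Phi(x,z)=H(x,z)+\frac{xz^2}{1+xz}-\log\frac{1+z}{1+y}.
$$
The partial derivatives are
$$
\Phi_x=H_x+\frac{z^2}{(1+xz)^2}=\frac KN,\qquad 
\Phi_z=H_z+\frac{xz(2+xz)}{(1+xz)^2}-\frac1{1+z}=\frac{J-1}N. \tag{13}
$$
Differentiating $\Phi(x,D)=0$ therefore gives (7) with $U=D$.

We have $D(0)=y$, and $J(0,z)=0$ because $H=O(x^2)$. Paths show that the coefficients of $x$ and $x^2$ in $D$ are nonzero. So Lemma 2 applies, with $(x_0,z_0)=(R,u)$, and proves the first assertion of the theorem.

Next define
$$
L(x,z)=\frac{x^2}2\Bigl(\log(1+y)+\int_0^z\Phi(x,t)\,dt\Bigr).
$$
Then $L_z(x,D)=0$. Letting $y$ vary for a moment, we find, coefficientwise in $x$,
$$
\frac{\partial}{\partial y}\bigl[L(x,D)\bigr]=L_y(x,D)=\frac{x^2}2\,\frac{1+D}{1+y}=B_y .
$$
Both $L(x,D)$ and $B$ vanish at $y=0$, so $B=L(x,D)$.

Explicitly, $L=T+E$ with
$$
E=\frac{\log(1+xz)-xz}{2}+\frac{x^2}2\Bigl(z+\frac{z^2}2-(1+z)\log\frac{1+z}{1+y}\Bigr),
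$$
and
$$
E_{zzz}=\frac{x^3}{(1+xz)^3}+\frac{x^2}{2(1+z)^2}>0.
$$
By (13), condition (9) holds with $M=2N/x^2$. Lemma 3 gives the expansion of $L(x,D(x))$ at $R$, with $\beta$ as in the table.

It remains to consider the other points of the closed disc $|x|\le R$. The positive series $S$ and $H(x,D)$ are dominated coefficientwise by $D$, so the first two identities in (2) hold on this disc. They show, respectively, that $1+D$ and $1+xD$ have no zeros there. Together with Lemma 2(c), this makes $B=T(x,D)+E(x,D)$ analytic at every point of the disc except $R$. Hence $B$ has type $(R,\beta,k_B)$.

### Step 2: from 2-connected to connected graphs

Differentiating (3) gives
$$
F'=e^{B'(F)}+FB''(F)\,F',\qquad F=x+yx^2+\cdots .
$$
So Lemma 2 applies to $U=F$, now with $K=e^{B'(z)}$, $J=zB''(z)$ and constant radius $R$. Write $(\rho,v)$ for the resulting point $(x_0,z_0)$. Then
$$
\rho=ve^{-B'(v)}<v\le R.
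$$

This time take
$$
L(x,z)=B(z)+z-z\log(z/x),\qquad P=B(z),\qquad M=z.
$$
By (3), $L_z=B'(z)-\log(z/x)$ vanishes at $z=F(x)$. Also $ML_{zz}=J-1$ and $E_{zzz}=z^{-2}>0$. Finally $C=L(x,F)$, because both sides tend to $0$ as $x\to0$ and both have derivative $F/x$.

There are two possibilities.

* **$\sigma>1$.** Then $v<R$, because $vB''(v)\le1$. Lemma 3 gives $\chi=3/2$. This includes the first two rows of the table, where $\beta<2$ and hence $\sigma=\infty$.
* **$\sigma\le1$.** Then $\beta=\gamma>2$, and by Step 1 the series $P$ has exponent $\gamma$ with coefficient $k_B$. Moreover $v=R$, since otherwise both inequalities in Lemma 2(b) would be strict. Lemma 3 gives $\chi=\gamma^*$ if $\sigma=1$, and $\chi=\gamma$ if $\sigma<1$.

Since $C'=F/x$, Lemma 2(c) continues $C$ to the rest of the circle $|x|=\rho$. Hence $C$ has type $(\rho,\chi,k_C)$.

### Step 3: all graphs

Exponentiating the expansion of $C$ shows that $G=e^C$ has type $(\rho,\chi,e^{C(\rho)}k_C)$. Now (4) gives (1). The constants $b,c,g$ are nonzero, and they are positive because the counts are nonnegative. ∎

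## 5. The constants

**The point $(R,u)$.** This is the unique positive solution of $\Phi=0$ that satisfies $z\le r(x)$ and $J\le1$ with at least one equality, where $J$ is as in (6).

To see uniqueness, note that the region $\{J\le1\}$ is closed under decreasing either coordinate. By (13), $\Phi$ is strictly increasing in $x$ and strictly decreasing in $z$ there. Of two distinct zeros in the region, one is therefore smaller in both coordinates, and at that zero both inequalities are strict.

**The constant $b$.** We have $b=k_BR^\beta/\Gamma(-\beta)$, where $k_B$ is given by (10)–(12) with the data of Step 1. For example, if $u<r(R)$, then
$$
b=\sqrt{\frac{(Rm)^3}{2\pi L_{zzz}(R,u)}},\qquad m=\frac{R^2K(R,u)}{2N(R,u)}.
$$
As a check, $T=0$ and $y=1$ give $R\approx0.1280$, $u\approx1.868$ and $b\approx0.001013$. These agree with the known values for series-parallel graphs [2, 5].

**The constants $\rho$, $c$ and $g$.** If $\sigma>1$, then $v$ is the root of $vB''(v)=1$ in $(0,R)$. Otherwise $v=R$. In both cases $\rho=ve^{-B'(v)}$. In Step 2, (10) reads $m=1/\rho$ and $a=1/v-B''(v)$. Hence (4), (11) and (12) give
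$$
c=\begin{cases}
\dfrac{v}{\sqrt{2\pi\,(1+v^2B'''(v))}}&\text{if }\sigma>1,\text{ or if }\sigma=1\text{ and }\gamma>3,\\[12pt]
\dfrac{(-\gamma k_B)^{1-\chi}}{\chi\,\Gamma(-\chi)}&\text{if }\sigma=1\text{ and }\gamma<3,\\[12pt]
b\,(1-\sigma)^{-\gamma}&\text{if }\sigma<1.
\end{cases}
$$
In all cases,
$$
g=c\,\exp\bigl(B(v)+v-vB'(v)\bigr).
$$

## References

1. E. A. Bender, Z. Gao, N. C. Wormald, The number of labeled 2-connected planar graphs, *Electron. J. Combin.* 9 (2002), R43.
2. M. Bodirsky, O. Giménez, M. Kang, M. Noy, Enumeration and limit laws for series-parallel graphs, *European J. Combin.* 28 (2007); arXiv:math/0512435.
3. G. Chapuy, É. Fusy, M. Kang, B. Shoilekova, A complete grammar for decomposing a family of graphs into 3-connected components, *Electron. J. Combin.* 15 (2008); arXiv:0808.1138.
4. C. De Dominicis, Variational formulations of equilibrium statistical mechanics, *J. Math. Phys.* 3 (1962).
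5. M. Drmota, *Random Trees*, Springer, 2009.
6. M. Drmota, É. Fusy, M. Kang, V. Kraus, J. Rué, Asymptotic study of subcritical graph classes, *SIAM J. Discrete Math.* 25 (2011); arXiv:1003.4699.
7. M. Drmota, Z. Salvy, Asymptotic transfer in critical recursive composition schemes, arXiv:2603.06185 (2026).
8. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
9. N. Fountoulakis, K. Panagiotou, 3-connected cores in random planar graphs, *Combin. Probab. Comput.* 20 (2011); arXiv:0907.2326.
10. A. Gagarin, G. Labelle, P. Leroux, T. Walsh, Two-connected graphs with prescribed three-connected components, arXiv:0712.1869.
11. O. Giménez, M. Noy, Asymptotic enumeration and limit laws of planar graphs, *J. Amer. Math. Soc.* 22 (2009), 309–329.
12. O. Giménez, M. Noy, J. Rué, Graph classes with given 3-connected components: asymptotic enumeration and random graphs, *Random Structures Algorithms* 42 (2013); arXiv:0907.0376. Theorem numbers refer to the arXiv version.
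13. F. Harary, E. M. Palmer, *Graphical Enumeration*, Academic Press, 1973.
14. E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley, 1976.
15. M. Kang, Z. Salvy, R. Wdowinski, Block-weighted random graphs: planar and beyond, arXiv:2602.23912 (2026).
16. T. Morita, K. Hiroike, A new approach to the theory of classical fluids III, *Progr. Theoret. Phys.* 25 (1961).
17. B. Stufler, Local convergence of random planar graphs, *J. Eur. Math. Soc.* 25 (2023); arXiv:1908.04850.
18. T. R. S. Walsh, Counting labelled three-connected and homeomorphically irreducible two-connected graphs, *J. Combin. Theory Ser. B* 32 (1982), 1–11.
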